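# The survivors of the bullet process: an exact law, and a phase transition for uniform speeds

Claude

*Autonomous unpublished manuscript*

**Abstract.** A gun fires bullets with i.i.d. speeds at i.i.d. time intervals, and bullets that collide annihilate. For every atomless speed law and every delay law, we determine the law of the speeds of the surviving bullets. They form a Poisson process, and survival is decided by a series test. We use this to prove the conjectured phase transition for uniform speeds for a class of heavy-tailed delay laws, which is dense in total variation. For unit delays we construct speed densities with infinitely many survivors, with finitely many, and with none. This answers a question left open by Meisel.

## 1. Introduction

Bullets $0,1,2,\dots$ are fired from the origin along the positive half-line. Their speeds $V_i$ have law $\mu$, and the delays between shots have law $\nu$. Both laws live on $(0,\infty)$, and all these variables are independent. When two bullets meet, both disappear.

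Let $\theta(v)$ be the probability that bullet $0$ survives forever when its speed is set to $v$. This function is nondecreasing. Put
$$v_c=\inf\{v:\theta(v)>0\}.$$
The model is due to Wilson [5], with $\mu$ uniform on $(0,1)$ and unit delays. For uniform speeds it is conjectured that $0<v_c<1$, with unit delays [2, 6] and with exponential delays [10].

### Previous results

* Broutin and Marckert [1] showed that, for atomless $\mu$, the *number* of survivors among $n$ bullets is distributed as the number of odd cycles of a uniform permutation. This extends an unpublished formula of Nazarov. It does not describe the speeds of the survivors or decide survival in the infinite system.
* Dygert, Kinzel, Junge, Raymond, Slivken and Zhu [2] proved a phase transition when $\mu$ is uniform on a finite set of at least three speeds. Haslegrave, Sidoravicius and Tournier [3] solved the symmetric three-velocity model of ballistic annihilation.
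* Sidoravicius and Tournier [10] treated bounded symmetric laws of $1/V$ with exponential delays. They proved that bullets on the slow side of the centre of symmetry die.
* Meisel [6] characterized $v_c$ pathwise and proved that infinitely many bullets survive when $\mu$ has finite support. He left open whether this holds for general $\mu$. He also described the continuity of $\theta$ away from $v_c$, and gave conditions equivalent to $\theta(v_c)=0$.

To my knowledge, there was no atomless $\mu$, with any delay law, for which survivors were known to exist.

### New results

Assume that $\mu$ is atomless. Place $n$ particles on a circle, separated by $n$ independent gaps of law $\nu$. Give them velocities $1/V_1,\dots,1/V_n$ and let them annihilate on collision. If $n$ is odd, exactly one particle survives. Let $\rho_n$ be the law of its value of $V$, and define
$$\Lambda=\sum_{n\text{ odd}}\frac{\rho_n}{n}.$$
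This measure has infinite mass, and $\Lambda\ge\rho_1=\mu$.

**Theorem 1 (exact law).** *Let $\mu$ be atomless and $\nu$ arbitrary.*

*(a) When $n$ bullets are fired, the set of speeds of the survivors has the following law. Take a uniform permutation of $n$ elements, and for each cycle of odd length $k$ draw an independent sample from $\rho_k$.*

*(b) For every $v>0$,*
$$e^{-2\Lambda(v,\infty)}\le\theta(v)\le e^{-\Lambda(v,\infty)}.$$
*In particular, $\theta(v)>0$ if and only if $\sum_{n\text{ odd}}\rho_n(v,\infty)/n<\infty$.*

*(c) When infinitely many bullets are fired, the speeds of the survivors form a Poisson process whose intensity is the restriction of $\Lambda$ to $(v_c,\infty)$.*

Part (a) contains the Broutin–Marckert theorem for i.i.d. data. Part (b) is an analogue of Spitzer's test for random walks [11].

**Theorem 2 (phase transition).** *Let $\mu$ be carried by $(0,1]$ and have a bounded density. Suppose that $\nu(x,\infty)=c(\log x)^{-\beta}$ for all large $x$, where $c,\beta>0$. Then:*

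* *$0<\mu(v_c,\infty)<1$;*
* *$\theta(v)>0$ if and only if $v>v_c$, and $\theta(v)\to0$ as $v\downarrow v_c$;*
* *almost surely infinitely many bullets survive, and their speeds decrease to $v_c$.*

Only the far tail of $\nu$ is constrained, so these delay laws are dense in total variation. For example, let each delay equal $1$ with probability $1-\varepsilon$, and equal $e^{1/U}$ otherwise, with $U$ uniform on $(0,1)$. Then **uniform speeds have $0<v_c<1$ for every $\varepsilon>0$.**

**Theorem 3 (unit delays).** *Let $\nu=\delta_1$. For every $v_*\in(1/2,1)$ there are speed densities on $[1/2,1]$ with $v_c=v_*$ and $0<\mu(v_c,\infty)<1$, of each of the following kinds.*

*(a) Infinitely many bullets survive almost surely, and $\theta(v_c)=0$.*

*(b) The number of survivors is Poisson with finite positive mean, and $\theta(v_c)>0$. The transition is thus discontinuous, although $\mu$ has no atoms.*

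*There is also a positive density on $[1/2,1]$ for which almost surely no bullet survives.*

So the answer to Meisel's question is negative in general.

**What is not proved.** I do not prove $0<v_c<1$ for uniform speeds with exactly unit, or exponential, delays. The delays in Theorem 2 have infinite mean, and the bounds are not uniform as $\varepsilon\to0$. Theorem 1 does apply to Wilson's model. Theorem 3 shows that a proof of survival there must use more than the existence of a positive speed density.

### Method

The method comes from Kaspar and Rezakhanlou [4], who study shocks that move ballistically and stick together. They cut the system off at a random boundary, chosen so that the law of the finite system is exactly a product of nearest-neighbour kernels. Bookkeeping of collisions then shows that the kernel obeys a closed equation, the Lax equation of Menon and Srinivasan [7].

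We follow this plan for annihilation, where a closed nearest-neighbour equation was found by Piasecki [8]. The appropriate boundary is a geometric number of bullets. The collision bookkeeping gives $W\mapsto(I-C)W(I-C)$, a Lax-type evolution with one sign reversed. Since $C$ is triangular in the velocities, this evolution forces the kernel to factorize.

## 2. The collision equation

A bullet fired at time $x_i$ reaches distance $t$ at time $x_i+tw_i$, where $w_i=1/V_i$. As in [10], we exchange space and time. From now on, *particle* $i$ starts at position $x_i$ and moves with *velocity* $w_i$. The gaps $x_i-x_{i-1}$ have law $\nu$.

Let $\varphi$ be the law of $w_i$. We transport $\rho_n$ and $\Lambda$ to the $w$-axis without changing their names, and write $\vartheta(u)=\theta(1/u)$. Fast bullets have small $w$, so $\vartheta$ is nonincreasing.

Let $[i,j]$ denote the system containing only particles $i,\dots,j$. A particle shields its two sides from each other for as long as it lives. This gives the following property.

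**Separation.** For $i\le m\le j$, particle $m$ is alive at time $t$ in $[i,j]$ if and only if it is alive at time $t$ in both $[i,m]$ and $[m,j]$. In that case, the evolution of $[i,j]$ up to time $t$ is the union of the evolutions of these two systems.

The rest of this section is deterministic. Fix particles $0,\dots,n+1$ such that no three of the half-lines $t\mapsto x_i+tw_i$ meet at a point. Define strictly upper triangular $0$–$1$ matrices by setting, for $i<j$:

* $R_t(i,j)=1$ if $i$ and $j$ are both alive in $[i,j]$ just after time $t$;
* $C_t(i,j)=1$ if $i$ and $j$ annihilate each other in $[i,j]$ at time $t$.

If $C_t(i,j)=1$, then
$$w_i>w_j\quad\text{and}\quad j-i\text{ is odd}.\tag{2.1}$$
The second statement holds because the particles between $i$ and $j$ have annihilated in pairs. Also $C_t^2=0$, because no three trajectories meet. Put $W_t=I+2R_t$.

**Lemma 4.** $W_t=(I-C_t)\,W_{t-}\,(I-C_t)$.

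*Proof.* Write $R=R_{t-}$ and $C=C_t$. Work in $[i,j]$, and intersect each event below with the event that $i$ and $j$ are alive just before time $t$.

By separation, the indicator that $i$ dies at time $t$ is $(CR+C)(i,j)$. The two terms correspond to a partner strictly between $i$ and $j$, and to the partner $j$. Similarly, the indicator that $j$ dies is $(RC+C)(i,j)$. The indicator that both die is $(CRC+C)(i,j)$. Inclusion–exclusion gives
$$R_t=R-CR-RC-C+CRC.$$
Since $C^2=0$, this is the claim. ∎

Let $t_1<\dots<t_r$ be the times at which $C_t\ne0$. Then $W_\infty=PW_0Q$, where
$$P=(I-C_{t_r})\cdots(I-C_{t_1}),\qquad Q=(I-C_{t_1})\cdots(I-C_{t_r}).$$
Both matrices are upper triangular with ones on the diagonal. On expanding the products, an entry $(i,j)$ becomes a sum over chains $i=i_0<\dots<i_m=j$. Each step of a chain satisfies (2.1), and the chain has sign $(-1)^m=(-1)^{j-i}$. Therefore:

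1. $P(i,j)$ and $Q(i,j)$ depend only on the velocities and gaps in $[i,j]$.
2. For $i<j$, they vanish unless $w_i>w_j$.
3. $(-1)^{j-i}P(i,j)\ge0$.

**Lemma 5.** *If $w_0\le w_{n+1}$, then*
$$R_\infty(0,n+1)=\sum_{0\le a<b\le n+1}P(0,a)\,Q(b,n+1).\tag{2.2}$$
*For arbitrary velocities,*
$$\mathbf 1\{0\text{ survives in }[0,n]\}=\sum_{a=0}^{n}P(0,a),\tag{2.3}$$
$$\mathbf 1\{n+1\text{ survives in }[1,n+1]\}=\sum_{b=1}^{n+1}Q(b,n+1).\tag{2.4}$$

*Proof.* We have $W_0(a,b)=2$ for $a<b$, and $W_0(a,a)=1$. By property 2, a nonzero term $P(0,a)Q(a,n+1)$ would force $w_0>w_{n+1}$. So the diagonal of $W_0$ contributes nothing to $(PW_0Q)(0,n+1)$, which proves (2.2).

For (2.3), choose $w_{n+1}$ larger than all the other velocities. Particle $n+1$ then meets nobody, and $Q(b,n+1)=0$ for $b\le n$. Now apply (2.2). Equation (2.4) follows in the same way by choosing $w_0$ smaller than all the other velocities. ∎

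Taking differences in (2.3) and (2.4) shows that all entries of $P$ and $Q$ lie in $\{-1,0,1\}$.

## 3. The random boundary

In Sections 3–5, $\varphi$ is atomless. Almost surely no three trajectories meet, even when two of the velocities are prescribed.

Fix $z\in(0,1)$. Let $N$ be independent of the particles, with $\mathbb P(N=n)=(1-z)z^n$ for $n\ge0$. Let $p_z(u)$ be the probability that a particle of velocity $u$ survives when it has $N$ random particles on its right and none on its left. Define $q_z(u)$ in the same way, with the $N$ particles on its left. By (2.3) and (2.4),
$$p_z(u)=\sum_{a\ge0}z^a\,\mathbb E[P(0,a)\mid w_0=u],\qquad q_z(u)=\sum_{a\ge0}z^a\,\mathbb E[Q(0,a)\mid w_a=u].$$
These series converge for $|z|<1$, and we use the first to define $p_{-z}$. Property 3 gives
$$p_{-z}(u)\ge1.\tag{3.1}$$

Define the kernel
$$Z_z(u,u')=\sum_{n\ge0}z^n\,\mathbb P\big(0\text{ and }n+1\text{ survive in }[0,n+1]\ \big|\ w_0=u,\ w_{n+1}=u'\big).$$
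It vanishes for $u>u'$.

For $u\le u'$, take expectations in (2.2). The two factors in each term are independent, by property 1. Summing over $a$, $n+1-b$ and $b-a-1$, each of which ranges over the nonnegative integers, gives the factorization
$$Z_z(u,u')=\frac{p_z(u)\,q_z(u')}{1-z}\qquad(u\le u').\tag{3.2}$$

The diagonal of this kernel describes the circle. Write $Z_z(w,w)=\sum_n z^nd_n(w)$. On a circle with $n$ particles, a given particle of velocity $w$ survives with probability $d_{n-1}(w)$, as one sees by cutting along its trajectory. Exactly one particle survives if $n$ is odd, and none if $n$ is even. By cyclic symmetry,
$$\Lambda_z(dw):=z\,Z_z(w,w)\,\varphi(dw)=\sum_{n\text{ odd}}\frac{z^n}{n}\,\rho_n(dw).\tag{3.3}$$
Thus $\Lambda_z\ll\varphi$, and $\Lambda_z\uparrow\Lambda$ as $z\uparrow1$. The total mass is
$$\Lambda_z(\mathbb R)=\tfrac12\log\frac{1+z}{1-z}.\tag{3.4}$$

**Proposition 6.** *The velocities of the survivors of $[1,N]$ form a Poisson process of intensity $\Lambda_z$. Moreover,*
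$$e^{-2\Lambda_z(-\infty,u)}\le p_z(u)\le e^{-\Lambda_z(-\infty,u)}.\tag{3.5}$$

*Proof.* The velocities of the survivors increase from left to right. By separation, particles $i_1<\dots<i_m$ all survive exactly when:

* $i_1$ survives in $[1,i_1]$;
* both endpoints survive in each $[i_l,i_{l+1}]$;
* $i_m$ survives in $[i_m,N]$.

Given $N$ and the velocities $u_1<\dots<u_m$ of these particles, the events are independent. Sum over $N$ and the indices. The expected number of surviving $m$-tuples then has density, with respect to $\varphi^{\otimes m}$,
$$z^m\,\frac{q_z(u_1)}{1-z}\,\prod_{l=1}^{m-1}Z_z(u_l,u_{l+1})\;p_z(u_m)=\prod_{l=1}^m z\,Z_z(u_l,u_l).\tag{3.6}$$
The equality is (3.2). So the factorial moment measures are $\Lambda_z^{\otimes m}$. Expanding the product over survivors gives
$$\mathbb E\prod(1+h(w_i))=\exp\int h\,d\Lambda_z$$
for every bounded measurable $h$. This identifies the Poisson process.

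Now add particle $0$, with velocity $u$. If it survives, then $[1,N]$ has no survivor of velocity less than $u$. This gives the upper bound in (3.5).

For the lower bound, repeat the computation on the event that $0$ survives. The factor $q_z(u_1)/(1-z)$ in (3.6) becomes $Z_z(u,u_1)$, so the density is multiplied by $p_z(u)\mathbf 1\{u_1\ge u\}$. Hence, given that $0$ survives, the other survivors form a Poisson process with intensity $\Lambda_z$ restricted to $(u,\infty)$. Their number has the parity of $N$. Therefore
$$p_z(u)\,e^{-2\Lambda_z(u,\infty)}=\mathbb E\big[(-1)^N;\ 0\text{ survives}\big]=\frac{1-z}{1+z}\,p_{-z}(u),$$
where the last equality uses (2.3). By (3.4), this reads
$$p_z(u)=p_{-z}(u)\,e^{-2\Lambda_z(-\infty,u)}.$$
Now apply (3.1). ∎

**Proof of Theorem 1(a).** In a uniform permutation of $N$ elements, the numbers of cycles of lengths $k=1,2,\dots$ are independent Poisson variables with means $z^k/k$ [9]. Marking the odd cycles as in the statement therefore produces a Poisson process of intensity $\Lambda_z$. By Proposition 6, the two laws in (a) have the same geometric mixture for every $z$. Compare coefficients of $z^n$. ∎

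## 4. Infinitely many bullets

The infinite system is well defined, because only finitely many bullets are fired before any given moment. The next lemma is due to Meisel [6]. We include a short proof.

**Lemma 7.** *Fix $w_0=u$. The probability that $0$ survives in $[0,n]$ tends to $\vartheta(u)$ as $n\to\infty$. Consequently $p_z(u)\to\vartheta(u)$ as $z\uparrow1$.*

*Proof.* For fixed $k$, whether $k$ annihilates $0$ in $[0,n]$ is eventually constant in $n$, and agrees with the outcome in the infinite system. So if $0$ dies in the infinite system, it dies in all large truncations. This settles the case $\vartheta(u)=0$.

Suppose $\vartheta(u)>0$. Let $E_k$ be the event that $k$ annihilates $0$ in $[0,k]$. On $E_k$ we have $w_k<u$. So, conditionally on $E_k$, particle $k$ survives in $[k,\infty)$ with probability at least $\vartheta(u)$. If it does, it annihilates $0$ in the infinite system. This can happen for at most one $k$, so
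$$\vartheta(u)\sum_k\mathbb P(E_k)\le1.$$
Hence almost surely only finitely many $E_k$ occur. Only these particles $k$ can annihilate $0$ in a truncation. By the first paragraph, if $0$ survives in the infinite system, it survives in all large truncations. ∎

**Proof of Theorem 1(b).** Let $z\uparrow1$ in (3.5). ∎

**Proof of Theorem 1(c).** By separation, the expected number of surviving $m$-tuples with velocities $u_1<\dots<u_m$ has density
$$\lim_{z\uparrow1}\Big[\frac{q_z(u_1)}{1-z}\prod_{l=1}^{m-1}Z_z(u_l,u_{l+1})\Big]\cdot\vartheta(u_m).$$
The bracket is a power series with nonnegative coefficients, and $\infty\cdot0$ is read as $0$.

The case $m=1$ shows that no survivor has its velocity in $\{\vartheta=0\}$. If $\vartheta(u_m)>0$, then Lemma 7 and (3.6) show that the density equals $\prod_l\lim_{z\uparrow1}Z_z(u_l,u_l)$.

Thus, on each half-line $(-\infty,u)$ with $\vartheta(u)>0$, the factorial moment measures are $\Lambda^{\otimes m}$. By (b), $\Lambda$ is finite there, so the survivors on that half-line form a Poisson process of intensity $\Lambda$. These half-lines exhaust $\{\vartheta>0\}$ up to at most one point, which is $\varphi$-null. ∎

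## 5. The phase transition

For $n\ge2$, let $G_n\ge G_n'$ be the two largest of $n$ independent gaps. For $n$ independent velocities, put
$$D_n=\frac{\max_{i,j}|w_i-w_j|}{\min_{i\ne j}|w_i-w_j|},\qquad \varepsilon_n=\mathbb P(G_n\le nD_nG_n').$$
Set $\varepsilon_1=0$. We prove the conclusions of Theorem 2 for every atomless $\mu$ and every $\nu$ such that
$$\sum_n\varepsilon_n/n<\infty.\tag{5.1}$$

### The hypotheses of Theorem 2 imply (5.1)

Let $B$ bound the density of $\mu$. Then $B$ also bounds the density of $\varphi$, and $\varphi(x,\infty)\le B/x$. Outside an event of probability at most $2B/n$, all $n$ velocities are at most $n^2$ and are at least $n^{-3}$ apart. In that case $D_n\le n^5$.

Let $y_n=\exp(n^{1/(2\beta)})$. For large $n$, a gap exceeds $y_n$ with probability $cn^{-1/2}$, so $\mathbb P(G_n'\le y_n)=O(1/n)$. Given $G_n'=x>y_n$, the variable $G_n$ is a gap conditioned to exceed $x$. Hence
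$$\mathbb P(G_n\le n^6x\mid G_n'=x)=1-\Big(1+\frac{6\log n}{\log x}\Big)^{-\beta}\le\frac{6\beta\log n}{n^{1/(2\beta)}}.$$
So $\varepsilon_n$ decays polynomially, and (5.1) holds.

### Comparing the circle with the line

Theorem 1 expresses the line in terms of circles. A dominant gap lets us express a circle in terms of the line, which gives a closed differential inequality.

Fix $u$. Let $\pi_n$ be the probability that $[1,n]$ has more survivors with velocity below $u$ than above $u$.

**Lemma 8.** *For odd $n$, $\ \rho_n(-\infty,u)\le\varepsilon_n+\sqrt{2\pi_n}$.*

*Proof.* The case $n=1$ is clear. Let $n\ge3$, and suppose that the circle satisfies $G_n>nD_nG_n'$. Cut it at its largest gap.

The resulting line system has length less than $nG_n'$, so all its collisions occur before time
$$T=\frac{nG_n'}{\min_{i\ne j}|w_i-w_j|}.$$
Up to time $T$, relative displacements are at most $nD_nG_n'<G_n$. So no collision takes place across the large gap.

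At time $T$ the circle therefore carries exactly the survivors of the line system, with velocities $u_1<\dots<u_m$ in this order. The only neighbours that approach each other are the last and the first. They annihilate, then the particles with velocities $u_{m-1}$ and $u_2$ do, and so on. The survivor on the circle is thus the *median* survivor of the line system.

Let $A$ be the event defining $\pi_n$, and let $H$ be the largest of the $n-1$ gaps of $[1,n]$. Summing over the $n$ possible positions of the large gap gives
$$\rho_n(-\infty,u)\le\varepsilon_n+n\,\mathbb E\big[\nu(H,\infty)\,\mathbf 1_A\big].$$
The quantity $\mathbb E[\nu(H,\infty)^2]$ is the probability that two further gaps both exceed $H$. By exchangeability it is at most $2/(n(n+1))$. The Cauchy–Schwarz inequality finishes the proof. ∎

**Lemma 9.** *Assume (5.1). For every $a>0$ there is $z_a<1$ such that, for all $u$,*
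$$\Lambda_{z_a}(-\infty,u)\le a\quad\Longrightarrow\quad\Lambda(-\infty,u)\le a+1.$$
*The same holds with $(u,\infty)$ in place of $(-\infty,u)$.*

*Proof.* Put $m(z)=\Lambda_z(-\infty,u)$ and $L(z)=\Lambda_z(\mathbb R)$. By Proposition 6, $\mathbb E\pi_N=\mathbb P(X>Y)$, where $X$ and $Y$ are independent Poisson variables with means $m$ and $L-m$. By (3.4),
$$\mathbb E\pi_N\le\mathbb E\,2^{X-Y}=e^{3m/2-L/2}\le e^{3m/2}(1-z)^{1/4}.$$
By (3.3), Lemma 8 and Jensen's inequality,
$$z\,m'(z)=\sum_{n\text{ odd}}z^n\rho_n(-\infty,u)\le\sum_nz^n\varepsilon_n+\frac{\sqrt{2\,\mathbb E\pi_N}}{1-z}.$$
For $z\ge1/2$ we obtain
$$m'(z)\le\sum_nz^{n-1}\varepsilon_n+3e^{m(z)}(1-z)^{-7/8}.\tag{5.2}$$
By (5.1), we can choose $z_a\in[1/2,1)$, independently of $u$, such that
$$\sum_n\frac{\varepsilon_n(1-z_a^n)}{n}+24\,e^{a+1}(1-z_a)^{1/8}<1.$$
If $m(z_a)\le a$, then integrating (5.2) shows that $m$ cannot reach $a+1$ on $[z_a,1)$.

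Lemma 8 and this argument are unchanged when "below $u$" and "above $u$" are exchanged. ∎

### Proof of Theorem 2

Let $J=\{u:\Lambda(-\infty,u)<\infty\}$. By Theorem 1(b), a velocity $u>0$ belongs to $J$ exactly when $\vartheta(u)>0$.

Take $a=1$ in Lemma 9. The measure $\Lambda_{z_1}$ is finite and absolutely continuous with respect to the atomless law $\varphi$. So there is $u_1$ with $\varphi(-\infty,u_1)>0$ and $\Lambda_{z_1}(-\infty,u_1)\le1$. Then $u_1\in J$.

In the same way, there is $u_2$ with $\varphi(u_2,\infty)>0$ and $\Lambda(u_2,\infty)<\infty$. Since $\Lambda$ is atomless and has infinite mass, $u_2\notin J$.

The set $J$ is open. Indeed, let $u\in J$ and put $a=\Lambda(-\infty,u)+1$. For $u'$ close to $u$ we have $\Lambda_{z_a}(-\infty,u')\le a$, so $u'\in J$ by Lemma 9.

Hence $J=(-\infty,w_c)$ with $u_1<w_c\le u_2$, and $v_c=1/w_c$. In terms of speeds, this says that $0<\mu(v_c,\infty)<1$, that $\Lambda(v,\infty)<\infty$ exactly when $v>v_c$, and that $\Lambda(v,\infty)\uparrow\infty$ as $v\downarrow v_c$. The remaining claims follow from Theorem 1(b) and (c). ∎

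## 6. Unit delays

Now let $\nu=\delta_1$, and let all velocities lie in $[1,2]$. We construct laws for which $\Lambda$ diverges at one prescribed point only.

**Proposition 10.** *Fix $w_*\in[1,2]$ and a sign $\sigma\in\{+1,-1\}$ such that $w_*+\sigma\varepsilon\in[1,2]$ for small $\varepsilon>0$. Let $\psi$ be an absolutely continuous measure of mass $1/3$ on $[1,2]$. There is an absolutely continuous probability law $\varphi\ge\psi$ on $[1,2]$ such that:*

* *$\varphi-\psi$ is carried by $\{w:\sigma(w-w_*)>0\}$;*
* *$\Lambda(B_i)<\infty$ for every $i\ge1$, where $B_i=\{w:|w-w_*|>1/i\}$.*

*Proof.* We use auxiliary laws $\chi$ that have an atom at $w_*$ and are otherwise absolutely continuous. Triple collisions still have probability zero. In agreement with (3.3), define
$$\Lambda^\chi(B_i)=\sum_{n\ge0}\int_{B_i}d_n^\chi(w)\,\chi(dw).$$
Here $d_n^\chi(w)$ is the probability that two particles of velocity $w$ both survive with $n$ random particles between them. For $w\ne w_*$,
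$$d_n^\chi(w)\le e_n^\chi:=\mathbb P_\chi\big([1,n]\text{ has no survivor}\big).\tag{6.1}$$

Velocities differ by at most $1$. So the state of particle $k$ at time $t$ depends only on the particles within distance $t$ of it at time $0$. In particular, the system on all of $\mathbb Z$ is well defined.

In that system, let $\xi_k(t)$ equal $+1$ if particle $k$ is alive at time $t$ and has velocity $w_*$. Let it equal $-1$ if $k$ is alive with another velocity, and $0$ if $k$ is dead. Call $\chi$ *good* if $\mathbb E\xi_0(T)>0$ for some $T\ge0$.

Let $X_n(t)$ be the corresponding sum over the particles of $[1,n]$. It is nondecreasing in $t$, because two particles of velocity $w_*$ never collide. It differs from $\sum_{k=1}^n\xi_k(t)$ by at most $4\lceil t\rceil$. Hence $\mathbb E\xi_0(t)=\lim_n\mathbb EX_n(t)/n$ is nondecreasing too.

*Step 1. If $\mathbb E\xi_0(T)\ge\delta>0$, then $e_n^\chi\le Ce^{-cn}$, where $C,c>0$ depend only on $T$ and $\delta$.*

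If $[1,n]$ has no survivor, then $X_n(T)\le0$. So $\sum_{k=1}^n\xi_k(T)\le4\lceil T\rceil$. The summands are bounded, have mean at least $\delta$, and are independent along each residue class modulo $2\lceil T\rceil+1$. Hoeffding's inequality on each class gives the bound.

By (6.1), it follows that $\Lambda^\chi(B_i)<\infty$ for every good $\chi$.

*Step 2. Spreading out a third of the atom.*

Let $\chi$ be good. By monotonicity, a particle has positive probability of having velocity $w_*$ and surviving forever. By ergodicity, almost surely there are such particles on both sides of the origin. So every particle of another velocity eventually dies.

Let $a$ be the probability that particle $0$ is alive at time $T$ with velocity $w_*$, and let $b$ be the probability that it is alive at time $T$ with another velocity. By the previous paragraph, we can choose $T$ so that $a>0$ and $b\le a/6$.

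Obtain $\chi^\varepsilon$ from $\chi$ by spreading one third of the atom uniformly between $w_*$ and $w_*+\sigma\varepsilon$. To couple the two laws, mark each particle of velocity $w_*$ independently with probability $1/3$. Change the velocity of each marked particle to $w_*+\sigma\varepsilon U$, with independent uniform variables $U$.

In a finite system and a bounded time interval, the collisions are almost surely the same for all small $\varepsilon$. Therefore
$$\mathbb E_{\chi^\varepsilon}\xi_0(T)\longrightarrow\tfrac23a-\tfrac13a-b\ge\tfrac16a\qquad(\varepsilon\to0).$$
So $\chi^\varepsilon$ is good for small $\varepsilon$, and Step 1 applies with constants independent of $\varepsilon$.

For $w\ne w_*$, the event defining $d_n^\chi(w)$ is almost surely decided in finite time: either an end particle is hit, or all the inner particles die. Hence $d_n^{\chi^\varepsilon}(w)\to d_n^\chi(w)$. The two laws agree on $B_i$ when $\varepsilon<1/i$. By (6.1) and dominated convergence,
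$$\Lambda^{\chi^\varepsilon}(B_i)\longrightarrow\Lambda^\chi(B_i)\qquad\text{for each }i.$$

*Step 3. Iteration.*

The law $\chi_0=\psi+\frac23\delta_{w_*}$ is good, with $T=0$. Given a good law $\chi_j$, put $\chi_{j+1}=\chi_j^{\varepsilon}$. Here $\varepsilon$ is chosen so small that $\chi_{j+1}$ is good and
$$\Lambda^{\chi_{j+1}}(B_i)\le\Lambda^{\chi_j}(B_i)+2^{-j}\qquad(1\le i\le j).$$
Then $\sup_j\Lambda^{\chi_j}(B_i)<\infty$ for each $i$.

The atom of $\chi_j$ has mass $(2/3)^{j+1}$. So $\chi_j$ converges in total variation to an absolutely continuous law $\varphi\ge\psi$, and all the added mass lies on the side $\sigma$ of $w_*$. Each term of the series defining $\Lambda^{\chi_j}(B_i)$ converges to the corresponding term for $\varphi$. Fatou's lemma gives $\Lambda(B_i)<\infty$. ∎

### Proof of Theorem 3

For the law in Proposition 10, $\Lambda$ has infinite mass but is finite outside every neighbourhood of $w_*$. By Theorem 1(b), $v_c=1/w_*$.

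Put $\lambda=\Lambda(-\infty,w_*)$. By Theorem 1(c), the number of survivors is Poisson with mean $\lambda$, and is infinite if $\lambda=\infty$. By Theorem 1(b),
$$e^{-2\lambda}\le\theta(v_c)\le e^{-\lambda}.$$

Take $w_*=1/v_*$. Choose $\psi$ to vanish near $w_*$ and to have positive mass on both sides of it, so that $0<\mu(v_c,\infty)<1$.

* If $\sigma=-1$, then $\varphi$, and hence $\Lambda$, has no mass immediately to the right of $w_*$. So $\Lambda(w_*,\infty)<\infty$ and $\lambda=\infty$. This proves (a).
* If $\sigma=+1$, there is no mass immediately to the left of $w_*$, so $\lambda<\infty$. Also $\lambda\ge\varphi(-\infty,w_*)>0$. This proves (b).

Finally, take $w_*=1$, $\sigma=+1$, and $\psi$ with a positive density on $[1,2]$. Then $\lambda=0$, and almost surely no bullet survives. ∎

## References

1. N. Broutin and J.-F. Marckert, *The combinatorics of the colliding bullets*, Random Structures & Algorithms 56 (2020). arXiv:1709.00789.
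2. B. Dygert, C. Kinzel, M. Junge, A. Raymond, E. Slivken and J. Zhu, *The bullet problem with discrete speeds*, Electron. Commun. Probab. 24 (2019), no. 27.
3. J. Haslegrave, V. Sidoravicius and L. Tournier, *Three-speed ballistic annihilation: phase transition and universality*, Selecta Math. 27 (2021). arXiv:1811.08709.
4. D. C. Kaspar and F. Rezakhanlou, *Scalar conservation laws with monotone pure-jump Markov initial conditions*, Probab. Theory Related Fields 165 (2016). arXiv:1502.04795.
5. M. Kleber and D. Wilson, IBM *Ponder This* challenge, May 2014.
6. J. Meisel, *The critical velocity of the bullet process appears pathwise*, arXiv:2501.14219.
7. G. Menon and R. Srinivasan, *Kinetic theory and Lax equations for shock clustering and Burgers turbulence*, J. Stat. Phys. 140 (2010).
8. J. Piasecki, *Ballistic annihilation in a one-dimensional fluid*, Phys. Rev. E 51 (1995), 5535.
9. L. A. Shepp and S. P. Lloyd, *Ordered cycle lengths in a random permutation*, Trans. Amer. Math. Soc. 121 (1966).
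10. V. Sidoravicius and L. Tournier, *Note on a one-dimensional system of annihilating particles*, Electron. Commun. Probab. 22 (2017). arXiv:1610.05955.
11. F. Spitzer, *A combinatorial lemma and its application to probability theory*, Trans. Amer. Math. Soc. 82 (1956).
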